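\documentclass{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\e}{\mathsf{e}}

\begin{document}

\title[Spectral minimal partitions of metric graphs]{A short proof of the estimates and asymptotics for spectral minimal partitions of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main results of Hofmann, Kennedy, Mugnolo and Pl\"umer on spectral minimal partitions of metric graphs: the two-sided bounds on the minimal energies, their Weyl-type asymptotics, and the $\mathcal O(k^{-1})$ bound on the size of the clusters. The lower bounds come from completing a square, and the upper bounds from one test partition with exactly $k$ clusters. Neither symmetrisation nor monotonicity in $k$ is used. The argument also sharpens the Dirichlet lower bound, gives the upper bounds as soon as $k$ exceeds the number of edges, and makes the bound on the clusters explicit.
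\end{abstract}

\maketitle

\section{Introduction}

The theory of spectral minimal partitions began on Euclidean domains \cite{CTV}, where one divides a domain into $k$ pieces so as to minimise a $p$-mean of their first Dirichlet eigenvalues. Kennedy, Kurasov, L\'ena and Mugnolo \cite{KKLM} developed the corresponding theory on metric graphs. There the pieces, called \emph{clusters}, may carry either Dirichlet or natural conditions at the cuts.

Hofmann, Kennedy, Mugnolo and Pl\"umer \cite[Theorems~3.1--3.3]{HKMP} bounded the resulting minimal energies from both sides. They deduced that on a graph of total length $L$ these energies equal
\[
\frac{\pi^2}{L^2}k^2+\mathcal O(k)\qquad\text{as }k\to\infty,
\]
and that the clusters of a minimiser have length $\mathcal O(k^{-1})$. For $p=\infty$, Hofmann and Kennedy \cite{HK} later found interlacing inequalities between the two kinds of energy. They obtain further explicit bounds by combining these with the estimates of \cite{HKMP}.

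The lower bounds in \cite{HKMP} rest on Nicaise' inequalities \cite{Nic}, on their improvement for doubly connected graphs, which is proved by symmetrisation \cite{BL,BKKM17}, and on an analysis of doubly connected pendants. The test partitions for the upper bounds have only approximately $k$ clusters. The number is then corrected using monotonicity results from \cite{KKLM}, and in the rigid case such monotonicity can fail for small $k$ \cite[\S~6]{HKMP}. The size of the clusters is controlled by a separate argument by contradiction.

Our aim is to prove all three theorems without these tools. We keep the general plan of \cite{HKMP}: estimate each cluster and use convexity for the lower bounds, and cut edges into intervals, of half length at the leaves, for the upper bounds. There are three changes.
\begin{enumerate}
\item A one-line computation (Lemma~\ref{lem:square}) replaces all the isoperimetric inequalities.
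\item A single construction (Lemma~\ref{lem:cut}) yields a rigid partition with exactly $k$ clusters, for both kinds of vertex condition.
\item H\"older's inequality, applied to all clusters, gives the lower bounds. Applied to all clusters but one, it bounds the length of the remaining one.
\end{enumerate}

Several ingredients have earlier sources. Completing the square as in Lemma~\ref{lem:square} is the classical device of Bogomol'nyi \cite{Bog} and Modica--Mortola \cite{MM}. Counting the preimages of a level is the idea behind symmetrisation on graphs \cite{Fri,BL}, and the eigenvalue inequalities we recover from it are the known ones cited above. That attaching pendant graphs does not raise the spectral gap is a standard surgery principle \cite[Theorem~3.10]{BKKM19}, which we reprove in the case needed. Leaving part of the graph unused at first is in the spirit of the non-exhaustive partitions in \cite{HK}.

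Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the results. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the size of the clusters is treated in Section~\ref{sec:size}. We do not revisit the supplementary material of \cite{HKMP}, such as the cases of equality, the refinement by Eulerian paths and the examples.

\section{Quantum graphs and spectral minimal partitions}\label{sec:prelim}

Throughout, $\G$ is a compact connected metric graph with finite vertex set $\V$, finite edge set $\E\neq\emptyset$ and total length $L$. Loops and multiple edges are allowed. We write $|\cdot|$ for both length and cardinality, $\NN$ for the set of \emph{leaves} (vertices of degree one), and $\beta=|\E|-|\V|+1$ for the number of independent cycles. We abbreviate
\[
j:=\beta+|\NN|\le|\E|+1,\qquad c:=1-4^{-1/3}<\tfrac12 .
\]

To \emph{cut} $\G$ is to split finitely many of its points, the \emph{cut points}, each into several vertices, among which the incident edge ends are distributed. If the resulting graph has $k$ connected components, these are the \emph{clusters} of a \emph{connected $k$-partition} $\PP=\{\G_1,\dots,\G_k\}$. In particular $\sum_i|\G_i|=L$. The partition is \emph{rigid} if every cut point belongs to at least two different clusters.

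With each cluster we associate two eigenvalues of the Laplacian, obtained by minimising $\int_{\G_i}|f'|^2\big/\int_{\G_i}f^2$ over real nonzero $f\in H^1(\G_i)$:
\begin{itemize}
\item $\lambda_1(\G_i)$, for $k\ge2$, is the minimum among functions vanishing at the cut points;
\item $\mu_2(\G_i)$ is the minimum among functions of mean zero.
\end{itemize}
Both are positive, and the minimisers are eigenfunctions, hence sinusoidal on each edge. No other spectral theory will be needed.

For $p\in[1,\infty]$, the energies $\Lambda^D_p(\PP)$ and $\Lambda^N_p(\PP)$ are the $p$-means of the $k$ numbers $\lambda_1(\G_i)$ and $\mu_2(\G_i)$, respectively. The $p$-mean of $x_1,\dots,x_k$ is $(\frac1k\sum_i x_i^p)^{1/p}$, or $\max_i x_i$ if $p=\infty$; it lies between the arithmetic mean and the maximum. We denote by $\LL^{N,c}_{k,p}$ and $\LL^{N,r}_{k,p}$ the infima of $\Lambda^N_p$ over connected and rigid $k$-partitions, and by $\LL^D_{k,p}$ the infimum of $\Lambda_p^D$ over either class. The two classes give the same Dirichlet value, and all the infima are attained \cite[\S~4]{KKLM}. Our proofs use neither fact: the lower bounds hold for every connected partition, and our test partitions are rigid.

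\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:D}
Let $p\in[1,\infty]$. For all $k\ge\max\{2,j\}$,
\begin{equation}\label{eq:Dlow}
\LL^D_{k,p}\ \ge\ \frac{\pi^2}{kL^2}(k-cj)^3\ \ge\ \frac{\pi^2}{4kL^2}\Big(k^3+3(k-\beta-|\NN|)^3\Big),
\end{equation}
and for all $k>|\E|$,
\begin{equation}\label{eq:Dup}
\LL^D_{k,p}\ \le\ \frac{\pi^2}{L^2}\Big(k+|\E|-1-\Big\lfloor\frac{|\NN|}{2}\Big\rfloor\Big)^2 .
\end{equation}
Consequently $\LL^D_{k,p}=\pi^2k^2/L^2+\mathcal O(k)$ as $k\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:N}
Let $p\in[1,\infty]$. Then
\begin{equation}\label{eq:N}
\frac{\pi^2}{L^2}k^2\ \le\ \LL^{N,c}_{k,p}\ \le\ \LL^{N,r}_{k,p}\ \le\ \frac{\pi^2}{L^2}\big(k+|\E|-1\big)^2,
\end{equation}
where the first two inequalities hold for all $k\ge1$ and the last for all $k>|\E|$. Consequently both energies equal $\pi^2k^2/L^2+\mathcal O(k)$ as $k\to\infty$.
\end{theorem}

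\begin{theorem}\label{thm:size}
Let $p\in[1,\infty]$ and $k>|\E|$. Every cluster of a partition realising $\LL^D_{k,p}$, $\LL^{N,c}_{k,p}$ or $\LL^{N,r}_{k,p}$ has length at most $(|\E|+j+1)L/k$.
\end{theorem}

These statements contain \cite[Theorems~3.1--3.3]{HKMP}. There, \eqref{eq:Dup} is stated for $k\ge2$ with $k\ge L/\ell_{\min}+|\E|-1$, where $\ell_{\min}\le L/|\E|$ is the shortest edge length, and the upper bound in \eqref{eq:N} is stated for $k\ge5|\E|-1$. Each of these conditions implies $k>|\E|$. The middle inequality in \eqref{eq:N} holds by definition, and the asymptotics follow at once from the bounds.

\section{Lower bounds}\label{sec:lower}

We call a continuous function on a compact metric graph \emph{piecewise monotone} if the graph can be divided into finitely many intervals on each of which the function is $C^1$ and either constant or strictly monotone.

\begin{lemma}\label{lem:square}
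Let $\HH$ be a compact metric graph and let $u\colon\HH\to[0,1]$ be piecewise monotone, with $\int_\HH|u'|^2=\omega^2\int_\HH u^2$ for some $\omega>0$. If all but finitely many $t\in(0,1)$ have at least $a$ preimages under $u$, then $\omega|\HH|\ge a\pi/2$.
\end{lemma}

\begin{proof}
Using $X^2+Y^2\ge2XY$, and then substituting $t=u(x)$ on each interval of strict monotonicity, we obtain
\[
\omega^2|\HH|=\int_\HH\Big(|u'|^2+\omega^2(1-u^2)\Big)\ge2\omega\int_\HH|u'|\sqrt{1-u^2}\ge2\omega a\int_0^1\sqrt{1-t^2}\,dt=\frac{\omega a\pi}{2}.\qedhere
\]
\end{proof}

\subsection{Dirichlet partitions}

\begin{lemma}\label{lem:clusters}
Let $\{\G_1,\dots,\G_k\}$ be a connected partition with $k\ge2$. Then $\lambda_1(\G_i)|\G_i|^2\ge\pi^2/4$ for all $i$, and $\lambda_1(\G_i)|\G_i|^2\ge\pi^2$ for all but at most $j$ indices $i$.
\end{lemma}

\begin{proof}
Let $u_i$ be the absolute value of an eigenfunction for $\lambda_1(\G_i)$, scaled to have maximum $1$. It vanishes at the cut points, so it takes every value in $[0,1]$. Lemma~\ref{lem:square} with $\omega^2=\lambda_1(\G_i)$ and $a=1$ gives the first inequality. With $a=2$ it gives the second, unless $u_i$ takes some value $t\in(0,1)$ at exactly one point $x$.

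Suppose this happens. Extend $u_i$ by zero to a continuous function on $\G$, and consider the subgraph $A=\{u_i\ge t\}$, which has positive length. Every point of $A$ other than $x$ is interior to $A$, so it has the same degree in $A$ as in $\G$. If $A$ contains no cycle, then it has at least two leaves, and one of them differs from $x$. Thus $\{u_i>0\}$ contains a cycle or a leaf of $\G$. The sets $\{u_i>0\}$ are pairwise disjoint, and disjoint cycles are independent, so this can occur for at most $\beta+|\NN|$ indices.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Dlow}]
Let $\PP$ be a connected $k$-partition and let $S\subset\{1,\dots,k\}$. By Lemma~\ref{lem:clusters}, $4^{-1/3}=1-c$ and H\"older's inequality,
\[
\pi^{2/3}(|S|-cj)\le\sum_{i\in S}\lambda_1(\G_i)^{1/3}|\G_i|^{2/3}\le\Big(\sum_{i\in S}\lambda_1(\G_i)\Big)^{1/3}\Big(\sum_{i\in S}|\G_i|\Big)^{2/3}.
\]
Since $\sum_{i\in S}\lambda_1(\G_i)\le k\Lambda^D_p(\PP)$, this yields
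\begin{equation}\label{eq:keyD}
k\,\Lambda^D_p(\PP)\Big(\sum_{i\in S}|\G_i|\Big)^2\ge\pi^2(|S|-cj)^3 .
\end{equation}
Taking $S=\{1,\dots,k\}$ proves the first inequality in \eqref{eq:Dlow}. For the second, put $q=k-j\ge0$ and compare coefficients:
\[
k^3+3q^3=4q^3+3q^2j+3qj^2+j^3\le(4^{1/3}q+j)^3=4(k-cj)^3.\qedhere
\]
\end{proof}

\begin{remark}
The constant $c$ is optimal. Take a star with $j\ge2$ edges, of lengths $m_\e-c$ for integers $m_\e\ge1$, and let $k=\sum_\e m_\e$, so that $L=k-cj$. Cut it into $k-j$ unit intervals and $j$ intervals of length $1-c$ ending at the leaves. Each cluster satisfies $\lambda_1(\G_i)=\pi^2|\G_i|$. Hence $\Lambda^D_1=\pi^2L/k$, and the first inequality in \eqref{eq:Dlow} is an equality for $p=1$.
\end{remark}

\subsection{Neumann partitions}

\begin{proof}[Proof of the lower bound in \eqref{eq:N}]
Let $\G_i$ be a cluster of a connected $k$-partition $\PP$, and let $f$ be an eigenfunction for $\omega^2=\mu_2(\G_i)$. It has mean zero, so its positive and negative parts $f_\pm$ are both nonzero. Testing the eigenvalue equation with them gives $\int|f_\pm'|^2=\omega^2\int f_\pm^2$. Therefore
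\[
u=\frac{f_+}{\max f_+}+\frac{f_-}{\max f_-}
\]
satisfies $\int|u'|^2=\omega^2\int u^2$. It takes each value in $(0,1)$ at least twice, once where $f>0$ and once where $f<0$. Lemma~\ref{lem:square} gives $\mu_2(\G_i)|\G_i|^2\ge\pi^2$ for every $i$. The derivation of \eqref{eq:keyD} now applies with no exceptional clusters, and shows that
\begin{equation}\label{eq:keyN}
k\,\Lambda^N_p(\PP)\Big(\sum_{i\in S}|\G_i|\Big)^2\ge\pi^2|S|^3
\end{equation}
for all $S\subset\{1,\dots,k\}$. Take $S=\{1,\dots,k\}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

If nonnegative reals $(x_\e)_{\e\in\E}$ have sum at least $k+|\E|-1$, then $\sum_\e\lfloor x_\e\rfloor>k-1$. So there are integers $m_\e$ with
\begin{equation}\label{eq:round}
0\le m_\e\le x_\e,\qquad\sum_{\e\in\E}m_\e=k.
\end{equation}
We will divide each edge with $m_\e\ge1$ into $m_\e$ intervals, called \emph{segments}. The next lemma distributes the edges with $m_\e=0$ among the segments.

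\begin{lemma}\label{lem:cut}
Suppose some of the edges of $\G$ are divided into one or more segments each, giving $k>|\E|$ segments in total. Then $\G$ has a rigid $k$-partition in which every cluster consists of one segment and two disjoint connected graphs, possibly single points, attached one at each of its ends. No cut point is interior to a segment.
\end{lemma}

\begin{proof}
Delete the interiors of all segments. As $k>|\E|$, some edge contains two adjacent segments, and the point between them is now isolated. Hence what remains has at least two components. Since $\G$ is connected, for each component $K$ we can choose a segment $I_K$ with exactly one end in $K$.

Now cut $\G$ by detaching from each $K$ all segment ends except that of $I_K$. Every $K$ then hangs on just one end of one segment, so we obtain $k$ clusters of the stated form. At a cut point in $K$, a segment $I\ne I_K$ has been detached. This point belongs to the clusters of both $I$ and $I_K$, so the partition is rigid.
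\end{proof}

\subsection{Dirichlet partitions}

\begin{proof}[Proof of \eqref{eq:Dup}]
Let $n=k+|\E|-1-\lfloor|\NN|/2\rfloor\ge k-1\ge1$ and $h=L/n$, and let $\nu_\e$ be the number of leaves on the edge $\e$. The numbers $x_\e=|\e|/h+\nu_\e/2$ have sum $n+|\NN|/2\ge k+|\E|-1$, so we may choose $m_\e$ as in \eqref{eq:round}. Then $|\e|\ge(m_\e-\nu_\e/2)h$. Hence each edge with $m_\e\ge1$ can be divided into $m_\e$ segments, of length at least $h/2$ if they contain a leaf and at least $h$ otherwise. (No segment contains two leaves: if $\nu_\e=2$, then $\G=\e$ and $m_\e=k\ge2$.)

Apply Lemma~\ref{lem:cut}. On a segment $[0,s]$ take the function $\sin(\pi x/s)$ if it contains no leaf, and $\sin(\pi x/(2s))$ if $x=s$ is a leaf. Extend it by zero to the rest of its cluster $\G_i$. The result is continuous and vanishes at all cut points, since a leaf is never a cut point. Its Rayleigh quotient is $\pi^2/s^2$ or $\pi^2/(2s)^2$, respectively. Thus $\lambda_1(\G_i)\le\pi^2/h^2=\pi^2n^2/L^2$ for all $i$.
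\end{proof}

\subsection{Neumann partitions}

\begin{proof}[Proof of the upper bound in \eqref{eq:N}]
Let $h=L/(k+|\E|-1)$, and choose $m_\e$ as in \eqref{eq:round} for $x_\e=|\e|/h$. Divide each edge with $m_\e\ge1$ into $m_\e$ equal segments, which have length at least $h$, and apply Lemma~\ref{lem:cut}.

On the cluster $\G_i$ with segment $[0,s]$, let $g$ equal $\cos(\pi x/s)$ on the segment and the constants $1$ and $-1$ on the two attached graphs. Let $\bar g$ be its mean over $\G_i$. Since $\int_0^s g=0$, we have $\int_{\G_i}(g-\bar g)^2\ge\int_0^s(g-\bar g)^2\ge\int_0^s g^2$. Testing with $g-\bar g$ therefore gives, for every $i$,
\[
\mu_2(\G_i)\le\frac{\int_0^s|g'|^2}{\int_0^s g^2}=\frac{\pi^2}{s^2}\le\frac{\pi^2}{h^2}.\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:D} and~\ref{thm:N}.

\begin{remark}
Allowing $m_\e=0$ is what makes the threshold for $k$ independent of the edge lengths. By contrast, the construction in \cite[\S~5.2]{HKMP}, applied edge by edge, requires every edge to be long enough to contain a test interval.
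\end{remark}

\section{Asymptotic behaviour of the optimal partitions}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
In all three cases the minimal energy is at most $\pi^2(k+|\E|-1)^2/L^2$. Fix a cluster $\G_i$ of a minimiser. Applying \eqref{eq:keyD} or \eqref{eq:keyN} to the other $k-1$ clusters gives
\[
\Big(1-\frac{|\G_i|}{L}\Big)^2\ge\frac{(k-1-cj)^3}{k\,(k+|\E|-1)^2}=\frac{(1-\sigma)^3}{(1+\tau)^2},\qquad\sigma:=\frac{1+cj}{k},\quad\tau:=\frac{|\E|-1}{k}.
\]
Here $\sigma\le1$, because $cj\le(|\E|+1)/2\le k-1$. Taking square roots and using Bernoulli's inequality, we find
\[
1-\frac{|\G_i|}{L}\ge\frac{1-\frac32\sigma}{1+\tau}\ge1-\frac32\sigma-\tau .
\]
Hence $|\G_i|\le(|\E|+\frac12+\frac32cj)L/k\le(|\E|+j+1)L/k$.
\end{proof}

\end{document}
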